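# THE BI-POISSON PROCESS FROM A TWO-TERM RELATION

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the existence theorem of Bryc, Matysiak and Wesołowski for the bi-Poisson process. A two-term relation of Christoffel type yields both the martingale property of the polynomials and the invariance of the state space. The proof uses no explicit connection coefficients and no explicit orthogonality measure, and one argument covers the whole range of parameters.

## 1. Introduction

The bi-Poisson process with parameters $(\eta,\theta,q)$ is a quadratic harness in the sense of [6], that is, a process whose regression on the past and the future is linear and whose corresponding conditional variance is quadratic. Its conditional variance given the past alone, or the future alone, is linear. Its construction reduces to a question about one family of polynomials.

Write $[n]_q=1+q+\dots+q^{n-1}$, with $[0]_q=0$ and $0^0=1$. Let $p_{-1}=0$, $p_0=1$ and

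$$
xp_n(x;t)=p_{n+1}(x;t)+(\theta+t\eta)[n]_q\,p_n(x;t)+t(1+\eta\theta[n-1]_q)[n]_q\,p_{n-1}(x;t) \tag{1}
$$

for $n\ge0$. In all recurrences of this kind the last term is absent when $n=0$. Our purpose is to give a simple proof of the main result of [7], Theorem 1.2 there.

**THEOREM 1.1.** *Suppose that $-1\le q\le1$ and $1+\eta\theta\ge\max\{q,0\}$. Then there is a Markov process $(X_t)_{t\ge0}$ with $X_0=0$ for which $\{p_n(x;t)\}$ are orthogonal martingale polynomials. That is, all moments are finite and, for $0\le s\le t$ and $m\ne n$,*

$$
\mathbb E[p_m(X_t;t)p_n(X_t;t)]=0,\qquad \mathbb E[p_n(X_t;t)\mid X_r,\ r\le s]=p_n(X_s;s).
$$

By [6], Proposition 4.13, such a Markov process is unique and is a bi-Poisson process. This fact motivates the theorem and plays no part in its proof.

For $0<|q|<1$, the proof in [7] has two substantial ingredients. One is an identity for connection coefficients, verified in a long appendix. The other is a case-by-case examination of the supports of the Askey–Wilson measures [1]. The cases $q=-1$, $q=0$, $q=1$ and $\eta\theta=0$ are treated separately, partly by reference to [8, 9, 10]; for boundary values of $\eta\theta$ see also the appendix of [15]. The later construction in [11] produces many more processes with $|q|<1$, again from Askey–Wilson measures and a connection formula.

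We keep the transition probabilities of [7], and the plan, going back to [8], of obtaining the Chapman–Kolmogorov equations from moments. Both substantial ingredients are replaced by Lemma 2.2 below. The idea is that for certain products $w_k$ of linear factors,

$$
w_k(y;t)\,\mathbf P_{s,t}(x,dy)\ \text{ is a nonnegative measure of total mass }\ w_k(x;s).
$$

The value of the mass gives the martingale property. The sign shows that the process never leaves the set where all $w_k$ are nonnegative, and this is the set on which the transition probabilities can be defined.

The closest earlier works are [5] and [4]. The products $w_k$ occur in [5], where Proposition 2.2 expands them in the polynomials $p_n$, and Proposition 4.1 proves their nonnegativity on the support, for $0\le q\le1$, $\eta>0$, $\theta\ge0$, by locating the atoms. In [4], Section 3, analogous products serve as an intermediate basis in the construction of the continuous dual Hahn process. That argument uses hypergeometric representations and reads the supports from explicit measures. The mechanism of Lemma 2.2 is the classical one for Christoffel's kernel polynomials; see [12], Chapter I. For the Askey–Wilson weight it corresponds to the familiar shift $a\mapsto aq$ of one parameter. The point of this paper is that this relation, checked directly from the recurrence, suffices for the entire construction.

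We use Kolmogorov's existence theorem for Markov processes and three textbook facts about measures on $\mathbb R$.

* **(H)** A linear functional $\Lambda$ on $\mathbb R[y]$ with $\Lambda(f^2)\ge0$ for all $f$ is integration against a nonnegative measure (Hamburger's theorem; [14], Theorem 3.8).
* **(D)** If a nonnegative measure has an exponential moment, that is, it integrates $e^{\delta|y|}$ for some $\delta>0$, then no other nonnegative measure has the same moments ([2], Theorem 30.1).
* **(M)** If the moments of probability measures $\mu_j$ converge to those of a probability measure $\mu$ that is determined by its moments, then $\mu_j\to\mu$ weakly ([2], Theorem 30.2).

## 2. Kernel polynomials and the Markov process

Until Section 2.1, the parameters $\eta,\theta,q,x,s,t$ are arbitrary real numbers. For $k\ge0$ put

$$
\ell_k(y;t)=1+\eta\theta[k]_q+\eta q^k(y-t\eta[k]_q),\qquad w_k(y;t)=\prod_{j=0}^{k-1}\ell_j(y;t),
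$$

so that $w_0=1$. Let $\beta_0=0$, let $\beta_n=[n]_q(t-sq^{n-1})$ for $n\ge1$, and let

$$
c_{n,k}=q^n(x-s\eta[n+k]_q)+\theta[n]_q+t\eta[k]_q,\qquad n,k\ge0 .
$$

For each $k\ge0$ define monic polynomials $Q_n^{(k)}=Q_n^{(k)}(y;x,t,s)$ in the variable $y$ by $Q_{-1}^{(k)}=0$, $Q_0^{(k)}=1$ and

$$
yQ_n^{(k)}=Q_{n+1}^{(k)}+(c_{n,k}+\eta q^k\beta_n)Q_n^{(k)}+\beta_n\,\ell_{n+k-1}(x;s)\,Q_{n-1}^{(k)}. \tag{2}
$$

The family with $k=0$ is the one introduced in [7]. When $k=0$ and $x=s=0$, recurrence (2) becomes (1), so

$$
Q_n^{(0)}(y;0,t,0)=p_n(y;t). \tag{3}
$$

Let $L=L_{s,t}^x$ be the linear functional on $\mathbb R[y]$ given by

$$
L(1)=1,\qquad L(Q_n^{(0)})=0\quad(n\ge1).
$$

Expansion in a monic basis involves no division, so each moment $L(y^m)$ is a polynomial in $\eta,\theta,q,x,s,t$.

The following proposition contains all the algebra we need.

**PROPOSITION 2.1.** *For all $n,k\ge0$,*

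$$
L\big(w_k(\,\cdot\,;t)\,Q_n^{(k)}\big)=\begin{cases}w_k(x;s),&n=0,\\ 0,&n\ge1,\end{cases} \tag{4}
$$

*and*

$$
L\big(p_n(\,\cdot\,;t)\big)=p_n(x;s). \tag{5}
$$

Both formulas come from a relation between consecutive values of $k$.

**LEMMA 2.2.** *For all $n,k\ge0$,*

$$
\ell_k(y;t)\,Q_n^{(k+1)}=\eta q^k\,Q_{n+1}^{(k)}+\ell_{n+k}(x;s)\,Q_n^{(k)}. \tag{6}
$$

PROOF. Fix $k$ and write $\varepsilon=\eta q^k$, $\ell=\ell_k(y;t)$, $\lambda_n=\ell_{n+k}(x;s)$ and $c_n=c_{n,k}$. From $[n+k]_q=[k]_q+q^k[n]_q$ we get

$$
\ell=\lambda_n+\varepsilon(y-c_n). \tag{7}
$$

From $[j+1]_q-[j]_q=q^j$ and $[n+1]_q-q[n]_q=1$ we get

$$
c_{n,k+1}-c_n=\varepsilon(t-sq^{2n})=\varepsilon(\beta_{n+1}-q\beta_n).
$$

Thus the middle coefficient in the recurrence for $G_n=Q_n^{(k+1)}$ is $c_{n,k+1}+q\varepsilon\beta_n=c_n+\varepsilon\beta_{n+1}$. If we define $F_n$ by the first of the equations

$$
F_n=G_n+\varepsilon\beta_nG_{n-1},\qquad F_{n+1}=(y-c_n)G_n-\beta_n\lambda_nG_{n-1},
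$$

then the second is precisely that recurrence. Eliminate first $G_{n-1}$ and then $G_n$ from this pair. By (7), the results are

$$
\varepsilon F_{n+1}+\lambda_nF_n=\ell\,G_n, \tag{8}
$$

$$
(y-c_n)F_n-F_{n+1}=\beta_n\,\ell\,G_{n-1}. \tag{9}
$$

The right-hand side of (9) vanishes for $n=0$, and by (8) it equals $\beta_n(\varepsilon F_n+\lambda_{n-1}F_{n-1})$ for $n\ge1$. So $\{F_n\}$ satisfies (2). Since $F_0=1$, we have $F_n=Q_n^{(k)}$, and (8) is (6). $\square$

PROOF OF PROPOSITION 2.1. Put $M_{n,k}=w_k(y;t)\,Q_n^{(k)}(y;x,t,s)$. Multiplying (6) by $w_k(y;t)$ gives

$$
M_{n,k+1}=\eta q^kM_{n+1,k}+\ell_{n+k}(x;s)M_{n,k}. \tag{10}
$$

For $k=0$, formula (4) is the definition of $L$. Applying $L$ to (10) takes it from $k$ to $k+1$.

To prove (5), we may assume that $\eta q\ne0$, because both sides are polynomials in the parameters. Consider (10) at $x=s=0$ and solve it for $M_{n+1,k}$. Its coefficients, $\eta q^k$ and $1+\eta\theta[n+k]_q$, involve neither $y$ nor $t$, and $M_{0,k}=w_k(y;t)$. By induction on $n$, every $M_{n,k}$ at $x=s=0$ is a linear combination of $w_k(y;t),\dots,w_{k+n}(y;t)$ with coefficients depending only on $\eta,\theta,q$. Taking $k=0$ and using (3), we obtain constants $\gamma_{n,j}$ such that

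$$
p_n(y;t)=\sum_{j=0}^n\gamma_{n,j}\,w_j(y;t)\qquad\text{for all real }y,t .
$$

Now let $x,s$ be arbitrary again. By (4),

$$
L\big(p_n(\,\cdot\,;t)\big)=\sum_{j=0}^n\gamma_{n,j}\,w_j(x;s)=p_n(x;s).\qquad\square
$$

### 2.1. Proof of Theorem 1.1

From here on, $\eta,\theta,q$ satisfy the hypotheses of the theorem. Note that $0\le[n]_q\le n$.

#### 2.1.1. *The state space*

For $t\ge0$ consider the closed set

$$
U_t=\{y\in\mathbb R:\ w_k(y;t)\ge0\text{ for all }k\ge0\}.
$$

The hypothesis on $\eta\theta$ serves only to ensure that $0\in U_0$. Indeed, $\ell_k(0;0)=1+\eta\theta[k]_q$. If $q\ge0$, this is at least $1-(1-q)[k]_q=q^k\ge0$. If $q<0$, it is nonnegative because $\eta\theta\ge-1$ and $0\le[k]_q\le1$.

We pass from functionals to measures by the standard Favard argument, in a form that allows vanishing and unbounded coefficients.

**LEMMA 2.3.** *Let $R_0=1$ and $yR_n=R_{n+1}+a_nR_n+b_nR_{n-1}$, with real coefficients $a_n=O(n)$ and $b_n=O(n^2)$. Let $\Lambda$ be a linear functional on $\mathbb R[y]$ such that $\Lambda(R_n)=0$ for $n\ge1$ and $\Lambda(1)b_1\cdots b_n\ge0$ for $n\ge0$. Then $\Lambda$ is integration against a nonnegative measure which has an exponential moment and makes $\{R_n\}$ orthogonal.*

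PROOF. For $m\le n$, the recurrence expresses $y^mR_n$ as a combination of $R_{n-m},\dots,R_{n+m}$. When $m=n$, the coefficient of $R_0$ is $b_1\cdots b_n$. Hence

$$
\Lambda(R_mR_n)=\delta_{mn}\,\Lambda(1)\,b_1\cdots b_n .
$$

So $\Lambda(f^2)\ge0$ for every polynomial $f$, and (H) provides a measure $\mu$.

In the basis $e_n=R_n/n!$ the recurrence reads $ye_n=(n+1)e_{n+1}+a_ne_n+(b_n/n)e_{n-1}$. For some constant $K$, the absolute values of these coefficients add up to at most $K(n+1)$. By induction, the absolute values of the coefficients of $y^m$ in $e_0,\dots,e_m$ add up to at most $K^mm!$. Thus $|\Lambda(y^m)|\le\Lambda(1)K^mm!$, and $\int\cosh(\delta y)\,\mu(dy)<\infty$ for $0<\delta<1/K$. $\square$

**PROPOSITION 2.4.** *If $0\le s<t$ and $x\in U_s$, then $L_{s,t}^x$ is integration against a unique probability measure $\mathbf P_{s,t}(x,dy)$. This measure has an exponential moment, makes $\{Q_n^{(0)}\}$ orthogonal, and satisfies*

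$$
\mathbf P_{s,t}(x,U_t)=1. \tag{11}
$$

PROOF. Fix $k\ge0$ and write $w=w_k(\,\cdot\,;t)$. We apply Lemma 2.3 to $R_n=Q_n^{(k)}$ and $\Lambda(f)=L(wf)$. The coefficients of (2) satisfy the growth conditions, since $|q|\le1$. By (4) we have $\Lambda(R_n)=0$ for $n\ge1$, and

$$
\Lambda(1)\,b_1\cdots b_n=w_k(x;s)\prod_{j=1}^n\beta_j\,\ell_{j+k-1}(x;s)=\beta_1\cdots\beta_n\,w_{n+k}(x;s).
$$

This is nonnegative, because $0\le s<t$ gives $\beta_j\ge0$, and $x\in U_s$. Hence $f\mapsto L(wf)$ is integration against a nonnegative measure $\mu_k$ with an exponential moment, for which $\{Q_n^{(k)}\}$ are orthogonal.

Put $\mathbf P_{s,t}(x,\cdot)=\mu_0$. It has mass $L(1)=1$ and is unique by (D).

For general $k$, the measures $w\mu_0$ and $\mu_k$ have the same moments. If $w^+$ and $w^-$ denote the positive and negative parts of $w$, then the nonnegative measures $w^+\mu_0$ and $w^-\mu_0+\mu_k$ also have the same moments. The first has an exponential moment, so they are equal by (D). Thus $w\mu_0=\mu_k$ is nonnegative, which means that $w_k(y;t)\ge0$ for $\mu_0$-almost every $y$. As $k$ was arbitrary, (11) follows. $\square$

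#### 2.1.2. *The Chapman–Kolmogorov equations*

The moments of $\mathbf P_{s,t}(x,\cdot)$ are polynomials in $x$. By (D) and (M), the map $x\mapsto\mathbf P_{s,t}(x,\cdot)$ is weakly continuous on $U_s$, so it is a Borel kernel. Formula (5) now says that

$$
\int p_n(y;t)\,\mathbf P_{s,t}(x,dy)=p_n(x;s),\qquad x\in U_s. \tag{12}
$$

**PROPOSITION 2.5.** *For $0\le s<t<u$ and every $x\in U_s$,*

$$
\mathbf P_{s,u}(x,\cdot)=\int_{U_t}\mathbf P_{t,u}(y,\cdot)\,\mathbf P_{s,t}(x,dy). \tag{13}
$$

PROOF. By (11), the right-hand side is a probability measure $\nu$. Its moments are finite by Tonelli's theorem, since $\int z^{2m}\,\mathbf P_{t,u}(y,dz)$ is a polynomial in $y\in U_t$. Fubini's theorem, (11) and (12) give

$$
\int p_n(z;u)\,\nu(dz)=\int p_n(y;t)\,\mathbf P_{s,t}(x,dy)=p_n(x;s)=\int p_n(z;u)\,\mathbf P_{s,u}(x,dz).
$$

The polynomials $p_n(\,\cdot\,;u)$ form a basis, so $\nu$ and $\mathbf P_{s,u}(x,\cdot)$ have the same moments. They are equal by (D). $\square$

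END OF THE PROOF OF THEOREM 1.1. For $x\notin U_s$ put $\mathbf P_{s,t}(x,\cdot)=\mathbf P_{0,t}(0,\cdot)$, which is defined because $0\in U_0$. For such $x$, equations (11) and (13) reduce to their case $x=s=0$. We therefore have Borel kernels on $\mathbb R$ that satisfy the Chapman–Kolmogorov equations at every point. By Kolmogorov's theorem ([13], Theorem 8.4), any such family consists of the transition probabilities of a Markov process $(X_t)$ with $X_0=0$.

For $t>0$ the law of $X_t$ is $\mathbf P_{0,t}(0,\cdot)$. By Proposition 2.4 and (3), it has all moments, is concentrated on $U_t$, and makes $\{p_n(\,\cdot\,;t)\}$ orthogonal. At $t=0$ orthogonality holds because (1) gives $p_n(0;0)=0$ for $n\ge1$. Finally, $X_s\in U_s$ almost surely, so the Markov property and (12) give

$$
\mathbb E[p_n(X_t;t)\mid X_r,\ r\le s]=p_n(X_s;s),\qquad 0\le s<t.\qquad\square
$$

## 3. The extreme values of $q$

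The proof is complete. This section only illustrates how features that were derived separately in [7], Section 3, appear in the general construction.

### 3.1. The case $q=1$

Let $\eta,\theta>0$. Here $\ell_j(y;t)=1+\eta y+j\eta(\theta-\eta t)$, so $U_t=[-1/\eta,\infty)$ for $t\le\theta/\eta$. For $t>\theta/\eta$, the substitution $y=(\eta t-\theta)z-1/\eta$ gives

$$
w_k(y;t)=\eta^k(\eta t-\theta)^k\,z(z-1)\cdots(z-k+1).
$$

These products are all nonnegative exactly when $z\in\{0,1,2,\dots\}$. Thus (11) forces $Z_t=(X_t+1/\eta)/(\eta t-\theta)$ to be a nonnegative integer. For $\theta/\eta<s<t$, formula (4) with $n=0$ says that the conditional factorial moments of $Z_t$ given $Z_s$ are those of the binomial law with parameters $Z_s$ and $(\eta s-\theta)/(\eta t-\theta)$. This is the death process found in [9]; for its later use in joining pairs of Lévy processes, see [3].

### 3.2. The case $q=-1$

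Here $\beta_2=0$, so

$$
\int (Q_2^{(0)})^2\,\mathbf P_{s,t}(x,dy)=\beta_1\beta_2\,w_2(x;s)=0,\qquad x\in U_s .
$$

Each of these transition probabilities is therefore concentrated on the zeros of a quadratic polynomial. Taking $x=s=0$ shows that $X_t$ has at most two values, in agreement with [7], Section 3.2.

## References

[1] Askey, R. and Wilson, J. (1985). Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials. *Mem. Amer. Math. Soc.* **54**, no. 319.

[2] Billingsley, P. (1995). *Probability and Measure*, 3rd ed. Wiley, New York.

[3] Bryc, W. and Wesołowski, J. (2011). Stitching pairs of Lévy processes into harnesses. arXiv:1110.1695.

[4] Bryc, W. (2021). On the continuous dual Hahn process. arXiv:2105.06969.

[5] Bryc, W., Matysiak, W., Szwarc, R. and Wesołowski, J. (2006). Projection formulas for orthogonal polynomials. arXiv:math/0606092.

[6] Bryc, W., Matysiak, W. and Wesołowski, J. (2007). Quadratic harnesses, $q$-commutations, and orthogonal martingale polynomials. *Trans. Amer. Math. Soc.* **359** 5449–5483.

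[7] Bryc, W., Matysiak, W. and Wesołowski, J. (2008). The bi-Poisson process: a quadratic harness. *Ann. Probab.* **36** 623–646.

[8] Bryc, W. and Wesołowski, J. (2005). Conditional moments of $q$-Meixner processes. *Probab. Theory Related Fields* **131** 415–441.

[9] Bryc, W. and Wesołowski, J. (2006). Classical bi-Poisson process: an invertible quadratic harness. *Statist. Probab. Lett.* **76** 1664–1674.

[10] Bryc, W. and Wesołowski, J. (2007). Bi-Poisson process. *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* **10** 277–291.

[11] Bryc, W. and Wesołowski, J. (2010). Askey–Wilson polynomials, quadratic harnesses and martingales. *Ann. Probab.* **38** 1221–1262.

[12] Chihara, T. S. (1978). *An Introduction to Orthogonal Polynomials*. Gordon and Breach, New York.

[13] Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer, New York.

[14] Schmüdgen, K. (2017). *The Moment Problem*. Springer, Cham.

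[15] Wesołowski, J. and Zięba, A. (2024). Infinitesimal generators for a family of polynomial processes – an algebraic approach. *Probab. Math. Statist.* **44** 51–85.
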